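# Outerplanar graphs are the threshold for derandomising homomorphism indistinguishability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Černý and Seppelt constructed a graph class of bounded treewidth over which homomorphism indistinguishability is as hard as polynomial identity testing (PIT). Their class is not minor-closed, and the minor-closed case was conjectured to be in P. We prove that the problem is PIT-complete already over outerplanar graphs. This is sharp: it is in P over every minor-closed class that omits some outerplanar graph. We also prove that the problems over paths and over cycles, and graph cospectrality, are C₌L-complete, while every recognisable class of bounded treedepth gives a problem in TC⁰.

## 1. Introduction

Graphs are finite, simple and undirected. For a fixed class $\mathcal F$, the problem $\mathrm{HomInd}(\mathcal F)$ asks whether two input graphs $G,H$ satisfy $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal F$. PIT asks whether an arithmetic circuit over $\mathbb Z$ computes the zero polynomial. All reductions are logspace many-one.

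### Previous results

Seppelt [15] proved that $\mathrm{HomInd}(\mathcal F)$ is in coRP for every recognisable class of bounded treewidth, and in P for bounded pathwidth. Černý and Seppelt [3] improved these bounds to PIT and C₌L. They also showed that both bounds are attained by classes built from Kneser-graph gadgets. These classes are not minor-closed. Their Sections 5.3 and 6 leave three questions open.

1. Is $\mathrm{HomInd}(\mathcal F)$ in P for all minor-closed classes of bounded treewidth, as Seppelt conjectured? They single out the class $\mathcal{OP}$ of outerplanar graphs.
2. Is the problem C₌L-complete over undirected cycles? Is similarity of symmetric non-negative integer matrices C₌L-complete?
3. Do classes of bounded treedepth admit better upper bounds? The bound TC⁰ was known for the class of *all* graphs of treedepth at most $k$ [8], as explained in [3].

Later work treats bounded cliquewidth [5] and the size of distinguishing graphs [9]. To my knowledge, the three questions have remained open.

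### New results

**Theorem 1.**

(a) $\mathrm{HomInd}(\mathcal{OP})$ and PIT are interreducible.

(b) If $\mathcal F$ is minor-closed and $\mathcal{OP}\not\subseteq\mathcal F$, then $\mathrm{HomInd}(\mathcal F)\in\mathrm P$.

Part (a) strengthens the main theorem of [3] to a minor-closed class of treewidth two. It shows that Seppelt's conjecture is *equivalent* to $\mathrm{PIT}\in\mathrm P$. If $\mathrm{PIT}\notin\mathrm P$, then by (b), $\mathcal{OP}$ is the least minor-closed class whose problem is outside P.

Roberson and Seppelt [12] proved that two graphs are indistinguishable over $\mathcal{OP}$ exactly when the first level of the Lasserre hierarchy for graph isomorphism is feasible. Exact feasibility of that semidefinite program is therefore PIT-complete.

**Theorem 2.**

(a) Let $\mathcal F$ be a class of graphs of maximum degree at most two that contains all paths or all cycles. Then $\mathrm{HomInd}(\mathcal F)$ is C₌L-hard. The problems over paths, over linear forests and over cycles are C₌L-complete. So are graph cospectrality and similarity of symmetric non-negative integer matrices.

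(b) If $\mathcal F$ is recognisable and has bounded treedepth, then $\mathrm{HomInd}(\mathcal F)$ is in uniform TC⁰.

A minor-closed class that omits a path has bounded treedepth. So if $\mathrm{C_=L}\ne\mathrm L$, the linear forests form the least minor-closed class whose problem is outside L.

Hardness does not pass to larger classes: the class of all graphs of treewidth at most two gives a problem in P. We do not classify the classes that properly contain $\mathcal{OP}$.

### Results used

A *program* is a list $x_0=1,x_1,\dots,x_m$ with $m\ge1$, where $x_j=x_a\circ x_b$ for some $a,b<j$ and $\circ\in\{+,-,\times\}$. Recognisability is defined in Section 5.

- **(E1)** PIT reduces to deciding whether $x_m=0$ in a given program. See [1, Proposition 2.2], in the logspace form used in [3, 11].
- **(E2)** For recognisable $\mathcal F$, the problem $\mathrm{HomInd}(\mathcal F)$ reduces to PIT if $\mathcal F$ has bounded treewidth, and is in C₌L if $\mathcal F$ has bounded pathwidth. Similarity of symmetric non-negative integer matrices is in C₌L [3, 11].
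- **(E3)** Minor-closed classes are recognisable [4, 14]. Those omitting a planar graph have bounded treewidth [13].
- **(E4)** Every graph has a tree decomposition $(T,\beta)$ of minimum width that is *lean* [16]. This means that any $Z\subseteq\beta(t)$ and $Z'\subseteq\beta(t')$ of equal size $s$ are joined by $s$ disjoint paths, unless some edge $uu'$ of the $t$–$t'$ path in $T$ has $|\beta(u)\cap\beta(u')|<s$.

## 2. Arithmetic by reflections

Lohrey [10] reduced PIT to the compressed word problem for $\mathrm{SL}_3(\mathbb Z)$. We need *orthogonal* matrices, so that traversing an undirected gadget backwards undoes traversing it forwards. The treatment of additions below is familiar from quantum logspace computation [17]. Multiplications require a further idea.

Let $n\ge4$ be a power of two, and number coordinates from $0$. A *letter* is an $n\times n$ Hadamard matrix $M$, that is, a $\pm1$ matrix with $MM^\top=nI$. Its *value* is the orthogonal matrix $M/\sqrt n$. The value of a word is the product of the values of its letters. A *grammar* is an acyclic context-free grammar with one rule per variable. Each variable $X$ derives one word, whose value is $\operatorname{val}(X)$.

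Let $K=K_n$ be the Sylvester matrix, the Kronecker power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ of order $n$. It is a symmetric letter, and the word $KK$ has value $I$. For a unit vector $v$, put $r_v=I-2vv^\top$. For orthogonal $Q$ we have $r_{Qv}=Qr_vQ^{-1}$.

A *mixer* acts as $K_4/2$ on four chosen coordinates and fixes the others. In particular, it maps
$$(p,q,0,0)\mapsto\tfrac12(p+q,\ p-q,\ p+q,\ p-q).$$
A *gate* is a mixer or a signed permutation matrix. The inverse of a gate is a gate.

**Lemma 3.** Every gate is the value of a logspace-computable word of bounded even length.

*Proof.* A signed permutation $P$ is the value of the two-letter word $(PK)K$. Next put
$$Q=\tfrac1nK\bigl(I_{n/4}\otimes\operatorname{diag}(-1,1,1,1)\bigr)K.$$
Since $K=K_{n/4}\otimes K_4$, we have $Qe_0=\frac12(1,-1,-1,-1,0,\dots,0)^\top$. So $Qr_{e_0}Q$ acts as half of a Hadamard matrix of order four on the first four coordinates and fixes the rest. All Hadamard matrices of order four are equivalent under signed row and column permutations. Hence every mixer is obtained. ∎

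**Lemma 4.** From a program one can compute in logspace a number $n$ and a grammar with value $r_v$, where $v$ is a unit vector with $v_0\ne0$ and $v_m=v_0x_m$. If the program has no multiplications, the derived word has even, polynomial length and is computable in logspace.

*Proof.* Reserve disjoint blocks $B_0,\dots,B_m$ of $8(m+1)$ coordinates each, with $0,\dots,m\in B_0$. Let $n$ be the least sufficient power of two. After step $j$ we will have a variable with value $r_v$, where

- $v$ is supported on $B_0\cup\dots\cup B_j$, and
- $v_i=\lambda x_i$ for all $i\le j$, for some $\lambda\neq0$.

Start with $v=e_0$. Applying a gate $Q$ to $v$ costs one rule, expressing $r_{Qv}=Qr_vQ^{-1}$.

In step $j$, a *fresh* coordinate is a coordinate of $B_j$ not yet used. First mix each coordinate $i<j$ with three fresh ones. This gives four coordinates $(i,1)=i,(i,2),(i,3),(i,4)$, each holding $\kappa x_i$, where $\kappa=\lambda/2$.

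*Suppose $x_j=x_a\pm x_b$.* Mix $(a,2)$, $(b,3)$ and two fresh coordinates. One output is $\kappa x_j/2$; swap it into coordinate $j$. Mix each $i<j$ once more with three fresh coordinates. The invariant now holds with $\lambda=\kappa/2$.

*Suppose $x_j=x_ax_b$.* Let $D$ be the set of the $4j$ coordinates $(i,t)$. Choose a fresh partner $d'$ for each $d\in D$, and two further fresh coordinates $f,g$. Extend the pairs $(d,d')$ and $(f,g)$ to a perfect matching of $B_0\cup\dots\cup B_j$, and match the remaining coordinates among themselves. Define the gate $J$ by $Je_p=e_q$ and $Je_q=-e_p$ for each pair $(p,q)$.

Since $J$ is skew-symmetric, $Jv\perp v$. Also $(Jv)_{d'}=v_d$ and $(Jv)_d=0$ for $d\in D$, and $Jv$ vanishes at $f,g$. Put
$$u=\tfrac12\bigl(e_{(0,2)}+e_{(a,2)'}+e_f+e_g\bigr).$$
Then $\langle u,v\rangle=\kappa/2$ and $\langle u,Jv\rangle=\kappa x_a/2$, so
$$v^+:=r_vr_{Jv}u=u-\kappa v-\kappa x_aJv .$$
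This vector holds $-\kappa^2x_i$ at each $i<j$, and $-\kappa^2x_ax_b$ at $(b,1)'$. Swap the latter into coordinate $j$. The invariant now holds with $\lambda=-\kappa^2$. The new rules express
$$r_{Jv}=Jr_vJ^{-1},\qquad r_{v^+}=r_v\,r_{Jv}\,r_u\,r_{Jv}\,r_v,$$
where $r_u$ is a coordinate reflection conjugated by a mixer.

Step $j$ uses at most $7j+2$ fresh coordinates. Its gates depend only on $m$, $j$ and the $j$th instruction, so the construction is in logspace. Without multiplications, the word represents $Q_t\cdots Q_1r_{e_0}Q_1^{-1}\cdots Q_t^{-1}$ for the list $Q_1,\dots,Q_t$ of gates applied. ∎

Two reflections commute exactly when their vectors are parallel or orthogonal. As $v_0\ne0$, we obtain
$$(r_vr_{e_m})^2=I\iff x_m=0. \tag{1}$$

## 3. Proof of Theorem 1(a)

The reduction to PIT follows from (E2) and (E3). For the converse, take a program as in (E1). Let $\mathcal G$ be a grammar for $(r_vr_{e_m})^2$, with start variable $X_0$ and rules of the forms $X\to M$ and $X\to YZ$.

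Let $\mathcal G'$ be $\mathcal G$ with every letter replaced by $K$. The derived word has even length, so $\mathcal G'$ has value $I$. We apply the following construction to both grammars.

### The weighted graph

We first define a base graph $B$. A *wire* is a two-edge path with a new middle vertex, with both edges carrying the letter $K$. For each variable $X$, create vertices $\alpha_X,\omega_X$. For each occurrence of a variable on a right-hand side, create an edge $pq$ on new vertices, called its *seam*.

The *sheet* of $X$ consists of the following internally disjoint paths from $\alpha_X$ to $\omega_X$. Seams are always traversed from $p$ to $q$.

- The *body*. For $X\to M$, this is one edge carrying $M$. For $X\to YZ$, it consists of a wire, the seam of this occurrence of $Y$, a wire, the seam of this occurrence of $Z$, and a wire.
- One *outlet* for each occurrence of $X$ on a right-hand side. It consists of a wire, the seam of that occurrence, and a wire.
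- If $X=X_0$, one further *closing wire*.

Let $B$ be the union of the sheets. Let $\mathcal S(x)$ be the set of variables whose sheet contains the vertex $x$. A seam and its ends lie in exactly two sheets. Every other edge has an end lying in only one sheet. Hence, for every edge $xy$,
$$\mathcal S(x)\cap\mathcal S(y)\text{ indexes exactly the sheets containing }xy. \tag{2}$$

For an edge traversed from $x$ to $y$, let $M_{xy}$ be its letter, or the all-ones matrix if it is a seam. Put $M_{yx}=M_{xy}^\top$ and
$$\Omega_x=\{0,\dots,n-1\}\times\{\pm1\}^{\mathcal S(x)}.$$
We regard these sets as disjoint. Write $\sigma_T=\prod_{X\in T}\sigma_X$. The edge $xy$ has the $\Omega_x\times\Omega_y$ weight matrix
$$w_{xy}\bigl((a,\sigma),(b,\tau)\bigr)=M_{xy}(a,b)\,\sigma_T\tau_T,\qquad T=\mathcal S(x)\cap\mathcal S(y).$$
For a homomorphism $\varphi\colon F\to B$, define
$$Z(F,\varphi)=\sum_h\prod_{uv\in E(F)}w_{\varphi(u)\varphi(v)}(h(u),h(v)).$$
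The sum ranges over the *$\varphi$-coloured* maps, those with $h(u)\in\Omega_{\varphi(u)}$ for all $u$. Define $Z'$ in the same way from $\mathcal G'$, which has the same base graph. In this section, $\circ$ denotes the entrywise product.

**Lemma 5.** If $\mathcal G$ has value $I$, then $Z(F,\varphi)=Z'(F,\varphi)$ for all outerplanar $F$ and all $\varphi$.

*Proof.* We evaluate $Z$ by a computation that does not depend on the letters. The same computation evaluates $Z'$.

Give each lettered edge the value of its letter, and give the seam of an occurrence of $Y$ the value $\operatorname{val}(Y)$. Every defining path of the sheet of $X$ then has product $\operatorname{val}(X)$. For the closing wire, this is the hypothesis. So the product $g^X_x$ along such a path from $\alpha_X$ to $x$ is well defined. Put $U^X_{xy}=(g^X_x)^{-1}g^X_y$.

For arbitrary vertices $x,y$ of $B$, possibly equal, and $T\subseteq\mathcal S(x)\cap\mathcal S(y)$, define
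$$E^T_{xy}\bigl((a,\sigma),(b,\tau)\bigr)=\sigma_T\tau_T\cdot\begin{cases}\sqrt n\,U^X_{xy}(a,b)&\text{if }T=\{X\},\\1&\text{if }|T|\in\{0,2\}.\end{cases}$$
Orthogonality of the characters $\tau\mapsto\tau_T$ gives
$$E^T_{xy}E^{T'}_{yz}=\begin{cases}0&\text{if }T\ne T',\\|\Omega_y|\,n^{-1/2}E^T_{xz}&\text{if }T=T',\ |T|=1,\\|\Omega_y|\,E^T_{xz}&\text{otherwise.}\end{cases}\tag{3}$$
For an edge $xy$ and $S=\mathcal S(x)\cap\mathcal S(y)$, we also have
$$w_{xy}\circ E^T_{xy}=E^{S\setminus T}_{xy}. \tag{4}$$
To check this, use (2). On a lettered edge, $|S|=1$ and $E^S_{xy}=w_{xy}$ has entries $\pm1$. On a seam, $S=\{X,Y\}$ and $U^X_{xy}=U^Y_{xy}$.

Graphs with at most one vertex are trivial. Otherwise, number the vertices of $F$ as $1,\dots,r$ so that no two edges cross, and put $x=\varphi(i)$, $y=\varphi(j)$ for given $i<j$. Let $A_{ij}$ be the $\Omega_x\times\Omega_y$ matrix of weighted counts for $F[\{i,\dots,j\}]$, with the images of $i$ and $j$ prescribed. Let $A^-_{ij}$ be the same matrix with the edge $ij$ omitted. Then $A_{ij}$ is $A^-_{ij}$ or, if $ij$ is an edge, $w_{xy}\circ A^-_{ij}$.

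If $j=i+1$, then $A^-_{ij}=E^\emptyset_{xy}$. Otherwise, let $l$ be the largest neighbour of $i$ strictly between $i$ and $j$, or $l=i+1$ if there is none. No edge within the interval, other than $ij$, jumps over $l$. Hence $A^-_{ij}=A_{il}A_{lj}$.

By induction using (3) and (4), $A_{ij}=cE^T_{xy}$, with $c$ and $T$ independent of the letters. The entries of $E^T_{xy}$ sum to $|\Omega_x||\Omega_y|$ if $T=\emptyset$, and to zero otherwise. Finally, $Z(F,\varphi)$ is the sum of the entries of $A_{1r}$. ∎

**Lemma 6.** If $\mathcal G$ does not have value $I$, then $Z(F,\varphi)\ne Z'(F,\varphi)$ for some outerplanar $F$ and some $\varphi$.

*Proof.* Between two vertices in the sheet of $X$, write $[R]^X$ for the matrix with entries $R(a,b)\sigma_X\tau_X$. The following hold up to positive factors independent of the letters:

- $[R]^X[R']^X=[RR']^X$;
- a wire in the sheet of $X$ has matrix $[I]^X$;
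- entrywise multiplication by the weight of a seam shared by $X$ and $Y$ turns $[R]^Y$ into $[R]^X$.

We recursively define a graph $F_X$ mapped to $B$, with two terminals mapped to $\alpha_X,\omega_X$. Start with a copy of the body of $X$. For each seam $pq$ in it, belonging to an occurrence of $Y$, attach in parallel with $pq$ the series composition of a wire, a new copy of $F_Y$, and a wire. Map these two wires to the wires of the corresponding outlet of $Y$, from $p$ to $\alpha_Y$ and from $\omega_Y$ to $q$.

By induction, $F_X$ is a path between its terminals together with non-crossing chords, and its matrix is a positive multiple of $[\operatorname{val}(X)]^X$.

Add the closing wire to $F_{X_0}$. The resulting graph is outerplanar, and it has $Z=c\operatorname{tr}\operatorname{val}(X_0)$ and $Z'=cn$ for some $c>0$. An orthogonal $n\times n$ matrix has trace $n$ only if it is $I$. ∎

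### Removing weights and colours

Let $G_0$ have vertex set $\bigcup_x\Omega_x$, and as edges the pairs of weight $+1$ over edges of $B$. Define $H_0$ likewise from $\mathcal G'$. Write $\hom_\varphi$ for the number of $\varphi$-coloured homomorphisms. It is zero unless $\varphi$ is a homomorphism to $B$, in which case
$$\hom_\varphi(F,G_0)=2^{-|E(F)|}\sum_{F'\subseteq F\text{ spanning}}Z(F',\varphi).$$
By induction on the number of edges, $Z=Z'$ on all outerplanar graphs if and only if
$$\hom_\varphi(F,G_0)=\hom_\varphi(F,H_0)\quad\text{for all outerplanar }F\text{ and all }\varphi. \tag{5}$$

Number the vertices of $B$ from $1$, and let $N=|V(G_0)|$. Obtain $G$ and $H$ from $G_0$ and $H_0$ by attaching $xN$ leaves to each vertex of $\Omega_x$. We claim that (5) holds if and only if $G$ and $H$ are indistinguishable over $\mathcal{OP}$.

Suppose they are indistinguishable. Attaching $j_u$ leaves to each vertex $u$ of an outerplanar graph $F$ preserves outerplanarity. So $\sum_h\prod_u\deg(h(u))^{j_u}$, summed over homomorphisms from $F$, is the same for $G$ and $H$. By linearity, the powers may be replaced by arbitrary polynomials. In both graphs, $\Omega_x$ is the set of vertices with degree in $[xN,(x+1)N)$. Interpolation therefore gives (5).

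Conversely, assume (5). Since $|V(G)|=|V(H)|$, it suffices to consider connected outerplanar $F$ with an edge. Classify homomorphisms from $F$ by the independent set $L$ of vertices sent to added leaves. All neighbours of a vertex of $L$ must have the same image.

Contract all edges incident with $L$. If this identifies the ends of an edge of $F-L$, the class is empty for both targets. Otherwise, its members correspond to homomorphisms from the resulting outerplanar graph to $G_0$ (or $H_0$), together with a choice of leaf for each vertex of $L$. The number of choices depends only on the colouring. By (5), the counts agree.

The graphs $G,H$ are computable in logspace. By (1) and Lemmas 5 and 6, they are indistinguishable over $\mathcal{OP}$ exactly when $x_m=0$. ∎

## 4. Proof of Theorem 2(a)

The upper bounds follow from (E2). A language in C₌L is the zero set of a difference of two path counts in logspace-constructible layered acyclic digraphs. Counting paths layer by layer gives a program without multiplications.

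By Lemma 4, we can compute a word $M_1\cdots M_L$, with $L$ even, whose value $W=r_v$ has $W_{mm}=1-2v_m^2$. Thus $We_m=e_m$ on yes-instances, and $W_{mm}<1$ on no-instances.

Let $G$ have layers $0,\dots,L$, each a copy of $\{0,\dots,n-1\}\times\{\pm1\}$. Join $(a,\sigma)$ in layer $i-1$ to $(b,\tau)$ in layer $i$ when $\sigma\tau M_i(a,b)=1$. Attach one pendant vertex to $(m,+1)$ in layer $0$, and another to $(m,+1)$ in layer $L$. Define $H$ in the same way, with all letters replaced by $K$.

The functions on a layer split orthogonally into those even in $\sigma$ and those odd in $\sigma$. In $G$, the adjacency block between layers $i-1$ and $i$ acts as the $n\times n$ all-ones matrix on the even part, and as $M_i$ on the odd part.

Choose an orthogonal matrix $O_0$ and put $O_i=\frac1nKO_{i-1}M_i$. These matrices are orthogonal and satisfy
$$O_{i-1}M_i=KO_i,\qquad O_L=O_0W.$$
Let $O$ act as $O_i$ on the odd part of layer $i$, and as the identity on the even parts and the pendant vertices. Then $O$ fixes the all-ones vector. It intertwines the adjacency matrices of $G$ and $H$, apart from the pendant edges. It respects the first pendant edge if $O_0e_m=e_m$, and the second if $O_Le_m=e_m$.

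On a yes-instance, $O_0=I$ respects both. So $G$ and $H$ are cospectral and have equally many walks, and equally many closed walks, of every length. They are therefore indistinguishable over all graphs of maximum degree at most two.

On any instance, $O_0=I$ respects the first pendant edge and $O_0=W^{-1}$ respects the second. So the walk and closed-walk counts agree after deleting either or both pendant vertices. By inclusion–exclusion, only walks visiting both pendant vertices can contribute to a difference.

The number of walks of length $L+2$ from the first pendant vertex to the second is
$$t_G=\tfrac12\bigl(n^{L-1}+n^{L/2}W_{mm}\bigr),\qquad t_H=\tfrac12\bigl(n^{L-1}+n^{L/2}\bigr),$$
and no shorter walk joins them. For $t=t_G$ or $t_H$ respectively, exactly $2t$ walks of length $L+2$ visit both, and exactly $(2L+4)t^2$ closed walks of length $2L+4$ visit both. On a no-instance, $0\le t_G<t_H$. So both a path and a cycle distinguish $G$ from $H$, and the graphs are not cospectral. ∎

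## 5. Types, and the proof of Theorem 2(b)

We use labelled graphs and homomorphism vectors as in [15]. A *labelled graph* is a graph with an injection from a finite set $L$ of positive integers into its vertices. The *gluing* $F\odot F'$ is the disjoint union with equally labelled vertices identified and parallel edges merged. We may also *forget* a label.

Fix $\mathcal F$. The *type* of $F$ consists of its label set $L$ and the set of all graphs $C$ with label set $L$ for which the underlying graph of $C\odot F$ is in $\mathcal F$. The class $\mathcal F$ is *recognisable* if each $L$ has finitely many types.

Gluing and forgetting are well defined on types, since either operation can be absorbed into the context $C$. A type $\tau$ is *idempotent* if $\tau\odot\tau=\tau$. This property is invariant under renaming labels. A type is *accepting* if $L=\emptyset$ and its graphs belong to $\mathcal F$.

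Given inputs $G,H$, let
$$\mathbf h(F)\in\mathbb Q^{V(G)^L\sqcup V(H)^L}$$
list the homomorphism counts with prescribed images of the labelled vertices. Gluing acts bilinearly on these vectors, and is the pointwise product when the label sets agree. Forgetting acts by summation.

Let $V_\tau$ be the span of the vectors $\mathbf h(F)$ with $F$ of type $\tau$. Then $G,H$ are indistinguishable exactly when, for each accepting $\tau$, every vector of $V_\tau\subseteq\mathbb Q^2$ has equal coordinates.

For a set $\Lambda$ of vectors, let $\operatorname{alg}(\Lambda)$ be the span of their nonempty pointwise products. Group the coordinates on which all vectors of $\Lambda$ agree, and discard the group on which they all vanish. By interpolation, the indicator vectors of the remaining groups form a basis of $\operatorname{alg}(\Lambda)$, its *indicator basis*. Moreover,
$$\Lambda\subseteq V_\tau,\ \tau\text{ idempotent}\quad\Longrightarrow\quad\operatorname{alg}(\Lambda)\subseteq V_\tau. \tag{6}$$

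*Proof of Theorem 2(b).* Let $\mathcal F$ have treedepth at most $w$, and use labels from $\{1,\dots,w\}$. For each type $\tau$, keep a list $\Lambda_\tau\subseteq V_\tau$. Initially, list the vectors of all graphs in which every vertex is labelled, including the empty graph. In each round, add to the appropriate lists

- all gluings of two listed vectors,
- all results of forgetting a label in a listed vector, and
- the indicator basis of $\operatorname{alg}(\Lambda_\tau)$ for each idempotent $\tau$.

Call $F$ *spanned* if $\mathbf h(F)$ lies in the span of the list for its type.

We claim that a gluing of arbitrarily many spanned graphs is spanned after a constant number of further rounds. The types form a finite monoid, so there is a constant $e$ such that $\tau^e$ is idempotent for every $\tau$. Group the factors by type. Split each group into blocks of $e$ factors, leaving fewer than $e$ over. After $e$ rounds, all blocks are spanned. After one more, the gluing of all blocks in each group is spanned. Only boundedly many factors remain, which proves the claim.

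Now take an elimination forest of depth at most $w$ for $F\in\mathcal F$. Let $F_v$ be induced by $v$, its descendants and its ancestors, with the proper ancestors labelled by their depths. To obtain $F_v$, glue the graphs of the children of $v$ to the fully labelled graph on the root path of $v$, and forget the label of $v$. Finally, $F$ is the gluing of the graphs of the roots.

So all members of $\mathcal F$ are spanned after a constant number of rounds. Accept if all listed vectors of accepting types have equal coordinates.

We allow repetitions and zero vectors in the lists, and index indicator vectors by a coordinate of their group. The lists then have polynomial length and polynomially bounded integer entries. Each round uses only comparisons, products and iterated sums, all of which are in uniform TC⁰. ∎

## 6. A structure theorem

From now on, $\mathcal F$ is minor-closed and omits an outerplanar graph. By (E3), it is recognisable and has treewidth less than some $k$. We show that its members have bounded pathwidth once parts of idempotent type are contracted.

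The use of linkages and tripods is inspired by Dang and Thomas [6]. Lemma 10 is close in spirit to the local decomposition lemma of Bojańczyk and Pilipczuk [2].

### Pieces

Fix $F\in\mathcal F$ and a rooted lean tree decomposition $(T,\beta)$ with bags of size at most $k$. Let $D_t$ be the set of vertices occurring only in bags of the subtree at $t$. A *piece* is the vertex set of a component of some $F[D_t]$. Write $N(U)$ for the set of neighbours of $U$ outside $U$.

Any two pieces are nested, or are disjoint and non-adjacent. The maximal pieces are the components of $F$. The *children* of a piece are its maximal proper subpieces.

Let $\operatorname{bag}(U)$ consist of $N(U)$ and the vertices of $U$ lying in no child. If $t$ is the deepest node for which $U$ is a component of $F[D_t]$, then $\operatorname{bag}(U)\subseteq\beta(t)$. Hence $|\operatorname{bag}(U)|\le k$. Also $N(W)\subseteq\operatorname{bag}(U)$ for each child $W$ of $U$.

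Leanness gives the following property.

> **(L)** Let $B\subseteq A$ be pieces with $|N(A)|=|N(B)|=s$. If every piece between them has at least $s$ neighbours, then there are $s$ disjoint $N(A)$–$N(B)$ paths.

Indeed, suppose $B\ne A$, and let $A$ and $B$ come from nodes $t$ and $t'$. Then $t'$ is below $t$. For each node $u\ne t$ on the path between them, the component of $F[D_u]$ containing $B$ is an intermediate piece. Its neighbours lie in the bags of both $u$ and the parent of $u$. So (E4) applies.

We call these paths a *linkage from $A$ to $B$*. Each meets $N(A)$ only in its first vertex and $N(B)$ only in its last. All its vertices except the first lie in $A\setminus B$. A vertex of $N(A)\cap N(B)$ forms a trivial path.

Let $F_U$ have vertex set $U\cup N(U)$ and all edges with an end in $U$, with the vertices of $N(U)$ labelled. The *colour* of $U$ is the type of $F_U$ up to renaming labels. The number of colours is at most a constant $g$. Call $U$ *idempotent* if the type of $F_U$ is idempotent.

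**Lemma 7.** Let $B,C\subseteq A$ be disjoint pieces of the same colour as $A$, and let $s=|N(A)|$. Suppose $F_A-(B\cup C)$ has $s$ disjoint connected subgraphs, each meeting $N(A)$, $N(B)$ and $N(C)$. Then $A$ is idempotent.

*Proof.* Label the three boundaries by the numbers of the subgraphs containing their vertices. Contracting these subgraphs shows that $F_B\odot F_C$ is a label-preserving minor of $F_A$. Since $\mathcal F$ is minor-closed, the types, viewed as sets of contexts, satisfy
$$\tau_A\subseteq\tau_B\odot\tau_C\subseteq\tau_B\cap\tau_C .$$
We have $\tau_B=\pi\tau_A$ for some permutation $\pi$ of the labels. As $\pi$ has finite order, $\tau_A\subseteq\pi\tau_A$ forces equality. The same holds for $C$. Hence $\tau_A\odot\tau_A=\tau_A$. ∎

For a piece $U$, take $F[U]$ and contract each maximal idempotent piece contained in $U$ to a vertex. Let $\mu(U)$ be the pathwidth of the result plus one. In particular, $\mu(U)=1$ if $U$ is idempotent.

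**Proposition 8.** There is a constant $p$, depending only on $\mathcal F$, such that $\mu(U)\le p$ for every piece $U$.

The rest of this section proves the proposition. Fix a piece $U_0$. Let $F^*$ be $F$ with the maximal idempotent pieces contained in $U_0$ contracted. In the rest of this section, consider only pieces contained in $U_0$ and not properly contained in a contracted piece.

We may also view these pieces as vertex sets of $F^*$, with unchanged neighbourhoods. Then $\mu(U)=\operatorname{pw}(F^*[U])+1$. So $\mu$ is monotone under inclusion, and pieces with $\mu\ge2$ are not idempotent.

### Two consequences of large pathwidth

In the next two lemmas we work in $F^*$. We fix an integer $q\ge2$ and call a piece *heavy* if $\mu\ge q$.

**Lemma 9.** Let $Y$ be a subset of a piece $U$, and consider the heavy subpieces of $U$ that meet $Y$.

(a) If they form a chain, then $F^*[Y]$ has a path decomposition with bags of size less than $q+k$.

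(b) If no three are pairwise disjoint, it has one with bags of size less than $q+2k$.

In particular, if $\mu(U)\ge q+k$, then $U$ has two disjoint heavy subpieces.

*Proof.* If there are no such pieces, the claim is immediate. Otherwise, take a maximal chain $U=W_0\supset\dots\supset W_r$ of them. Each is a child of the preceding one.

For $i=0,\dots,r$, list $\operatorname{bag}(W_i)$. Follow it by decompositions of $F^*[W\cap Y]$ for the children $W$ of $W_i$ outside the chain, adding $\operatorname{bag}(W_i)$ to their bags. Intersecting all bags with $Y$ gives a path decomposition of $F^*[Y]$.

In (a), none of these children is heavy and meets $Y$, so the bags have size at most $q-1+k$. In (b), at most one is, and (a) applies to it. ∎

A *path through* a set $X$ is a path whose interior is nonempty and contained in $X$. A piece $W\subseteq A$ is *avoidable in $A$* if any two vertices of $N(A)$ are joined by a path through $A\setminus W$. This means the same in $F$ and in $F^*$, and it passes to subpieces of $W$.

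**Lemma 10.** If $\mu(A)\ge q+2k^3$, then some heavy piece is avoidable in $A$.

*Proof.* We prove the following for distinct $c,c'\in N(A)$:

> Every piece $U\subseteq A$ with $\mu(U)\ge q+4k$ has a heavy subpiece avoided by some $c$–$c'$ path through $A$.

The lemma follows by applying this successively to the at most $k^2/2$ pairs, with decreasing thresholds.

Suppose instead that every such path meets every heavy subpiece of $U$. Let $W_1,\dots,W_r$ be the minimal heavy subpieces of $U$. By Lemma 9(a), each has $\mu<q+k$. They are connected and disjoint, so there is a $c$–$c'$ path $Q$ through $A$ meeting each in a single subpath. Number them in their order along $Q$.

Let $Y$ be a component of $F^*[U]-\bigcup_iW_i$. It is adjacent to some $W_i$. It cannot be adjacent to both $W_i$ and $W_j$ with $j>i+1$, since we could then reroute $Q$ to avoid $W_{i+1}$.

Nor can $Y$ meet three disjoint heavy subpieces $V_1,V_2,V_3$ of $U$. Suppose it does, and consider the first and last vertices of $Q$ in their union. After renaming, neither lies in $V_2$. Rerouting between these vertices within $V_1\cup Y\cup V_3$ avoids every $W_i\subseteq V_2$, a contradiction. By Lemma 9(b), $Y$ has a path decomposition with bags of size less than $q+2k$.

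Assign each $Y$ to the least $i$ such that it is adjacent to $W_i$. For $i=1,\dots,r$, list the decompositions of $W_i$ and of the components assigned to $i$. Add $(N(W_i)\cup N(W_{i+1}))\cap U$ to all these bags, where $W_{r+1}=\emptyset$.

Every edge is covered. A vertex of a component assigned to $i$ can be adjacent only to $W_i$ and $W_{i+1}$ among the $W_j$, so its bags are consecutive. This is a path decomposition of $F^*[U]$ with bags of size less than $q+4k$, a contradiction. ∎

### Finding many pieces of one colour

Let $O_0$ be an edge, with its ends as terminals. Let $O_{j+1}$ be two copies of $O_j$ in series, together with an edge between the outer terminals.

Every outerplanar graph is a subgraph of some $O_j$. To see this, extend it to a triangulated polygon and split recursively at the triangle on a boundary edge. So we can fix $h\ge1$ with $O_h\notin\mathcal F$. Put
$$\ell=6(k+1),\qquad b=\ell h+1,\qquad d_j=2k^3b^j.$$
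Suppose for a contradiction that $\mu(U_0)\ge2+d_g$.

**Lemma 11.** There are a piece $U_1$, integers $a\ge2$ and $d\ge2k^3$, and a colour $\gamma$ with $s$ labels, such that $\mu(U_1)\ge a+bd$ and every piece $U\subseteq U_1$ satisfies the following.

(i) If $\mu(U)\ge a$, then $|N(U)|\ge s$.

(ii) If $\mu(U)\ge a+d$, then $U$ contains a piece of colour $\gamma$ with $\mu\ge\mu(U)-d$.

*Proof.* Maintain a triple $(U_1,a,j)$ such that $\mu(U_1)\ge a+d_j$ and the subpieces of $U_1$ with $\mu\ge a$ have at most $j$ colours. Necessarily $j\ge1$. Start with $(U_0,2,g)$.

Choose $\gamma$ among these colours with the fewest labels, and put $d=d_{j-1}$. Then (i) holds. If (ii) fails at $U$, replace the triple by $(U,\mu(U)-d,j-1)$. This preserves the invariant, so the process stops. ∎

Call a subpiece of $U_1$ *regular* if it has colour $\gamma$ and $\mu\ge a$. Its *height* is $(\mu-a)/d$. Regular pieces are not idempotent. By (L) and (i), any two nested regular pieces are joined by a linkage. By (ii), there is a regular piece of height at least $\ell h$. Lemmas 9 and 10, followed by (ii), give:

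> **(R)** A regular piece $A$ of height $t\ge2$ contains two disjoint regular pieces of height at least $t-2$. It also contains a regular piece of height at least $t-2$ that is avoidable in $A$.

### Building the outerplanar minor

We now work in $F$.

**Lemma 12.** Let $B,C\subseteq D$ be regular pieces, with $B$ and $C$ disjoint. There is a path through $D$, with distinct ends in $N(D)\setminus(N(B)\cap N(C))$, that meets each of $B$ and $C$ in one nonempty subpath.

*Proof.* Let $P_1,\dots,P_s$ be a linkage from $D$ to $B$. Put $I=N(D)\cap N(B)\cap N(C)$. The paths starting in $I$ are trivial. We find two paths $P_i,P_j$ not starting in $I$, and reroute $P_i$ to pass through $C$ once, while $P_j$ avoids $C$ and the rerouted $P_i$. Joining their last vertices through $B$ then proves the lemma.

Suppose first that some $P_i$ meets $C$. Its ends lie outside $C$, so it contains two vertices of $N(C)$. Since $|N(C)|=s$, some $P_j$ avoids $N(C)$, and hence $C$. Neither path starts in $I$. Reroute $P_i$ within $C$ between its first and last vertices in $C$.

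Now suppose that no $P_i$ meets $C$. Take a linkage from $D$ to $C$. Follow each of its paths backwards from $N(C)$ until it first meets $\bigcup_iP_i$. This gives $s$ disjoint, possibly trivial, segments. They avoid $B\cup C$, because $N(B)\subseteq\bigcup_iP_i$.

If the segments ended on distinct paths $P_i$, Lemma 7 would make $D$ idempotent. So two end on the same $P_i$, and none ends on some $P_j$. Neither path starts in $I$, since a path starting in $I$ receives exactly one segment. Replace the part of $P_i$ between the ends of the two segments by those segments and a path through $C$. ∎

**Lemma 13.** Let $A$ be regular of height at least $\ell j$, and let $c,c'\in N(A)$ be distinct. Then $F[A\cup\{c,c'\}]$ has an $O_j$ minor with $c$ and $c'$ in the two terminal branch sets.

*Proof.* For $j=0$, use the connectivity of $A$. Let $j\ge1$.

*Choosing pieces.* Start with $A_0=A$. By (R), choose regular pieces $A_1$ avoidable in $A_0$, then $A_2$ avoidable in $A_1$, and then disjoint $B,C\subseteq A_2$. This loses at most $6$ in height.

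Put $I=N(A)\cap N(A_0)$. The set $N(A)\cap N(W)$ can only shrink as the piece $W\subseteq A$ shrinks. If $I\not\subseteq N(B)$ or $I\not\subseteq N(C)$, restart with that piece as $A_0$. This decreases $|I|$, so there are at most $k$ restarts.

At the end, $B$ and $C$ have height at least $\ell(j-1)$, and $I$ lies in the neighbourhood of each of $A_0,A_1,A_2,B,C$. Lemma 12 gives a path $Z$ through $A_2$ that passes through each of $B$ and $C$ once and has ends $z,z'\in N(A_2)\setminus I$.

*Reaching the ends of $Z$.* A linkage from $A$ to $A_0$ takes $c,c'$ to vertices $c_0,c_0'\in N(A_0)$. Put
$$R=(A_0\setminus A_2)\cup(N(A_0)\setminus I)\cup\{c_0,c_0'\}\subseteq A\cup\{c,c'\}.$$
We claim that $F[R]$ has two disjoint paths from $\{c_0,c_0'\}$ to $\{z,z'\}$.

Concatenate linkages from $A_0$ to $A_1$ and from $A_1$ to $A_2$. This gives $s$ disjoint *strands*. Those meeting $I$ are trivial. Hence the strands starting at $c_0,c_0'$, and those ending at $z,z'$, lie in $R$.

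If the claim fails, Menger's theorem gives a vertex $y$ meeting all paths in $F[R]$ between the two pairs. Choose a strand $P$ starting in $\{c_0,c_0'\}$ and a strand $P'$ ending in $\{z,z'\}$, both avoiding $y$. They must be distinct. By avoidability, their vertices in $N(A_0)$ are joined through $A_0\setminus A_1$, and their vertices in $N(A_1)$ are joined through $A_1\setminus A_2$. These two connections lie in $R$ and have disjoint interiors. One of them avoids $y$, a contradiction.

Prepend the linkage paths from $c,c'$ to the two paths just found. We obtain disjoint paths $L,L'$ from $c,c'$ to the ends of $Z$, both avoiding $A_2$. A $c_0$–$c_0'$ path through $A_0\setminus A_1$ contains a subpath $Q$ from $L$ to $L'$ that is internally disjoint from both. It also avoids $A_2$.

*Assembling the minor.* Since $B$ and $C$ are non-adjacent, $Z-(B\cup C)$ consists of three disjoint nonempty subpaths. By induction, replace the passages of $Z$ through $B$ and $C$ by models of $O_{j-1}$, rooted at the vertices just before and after each passage. Contract the two outer subpaths together with $L$ and $L'$ respectively, and contract the middle subpath. This gives two copies of $O_{j-1}$ in series, and $Q$ supplies the edge between the outer terminals. ∎

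Take a regular piece of height at least $\ell h$. By (R) and Lemma 12, it has at least two neighbours. By Lemma 13, $O_h$ is a minor of $F$, a contradiction. Proposition 8 follows with $p=2+d_g$. ∎

## 7. Proof of Theorem 1(b)

The obstacle to computing the spaces $V_\tau$ directly is that repeated products can create numbers with exponentially many bits. We avoid it by multiplying only by $0/1$ vectors, as in the linear-algebraic view of colour refinement [7].

**Algorithm.** Use labels from $\{1,\dots,w\}$, where $w=k(p+1)$. The finitely many types and their operation tables are hard-wired. For each idempotent $\tau$, maintain a space $A_\tau$ closed under pointwise products, stored by its indicator basis. Initially $A_\tau=0$. Repeat the following two steps until no $A_\tau$ changes.

1. Compute the least family of spaces $W_\sigma$, indexed by all types, that contains the vector of the empty graph and is closed under these linear maps, each acting on types in the corresponding way:
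   - forgetting a label;
   - gluing with a labelled vertex, or with an edge whose ends are labelled;
   - gluing with an indicator basis vector of some $A_\tau$.
2. For each idempotent $\tau$, replace $A_\tau$ by $\operatorname{alg}(A_\tau\cup W_\tau)$.

Accept if, for every accepting $\sigma$, all vectors of $W_\sigma$ have equal coordinates.

**Running time.** The total ambient dimension $\Delta$ is polynomial in the input size. Every round except the last increases $\sum_\tau\dim A_\tau$, so there are at most $\Delta+1$ rounds.

Step 1 closes one $0/1$ vector under polynomially many $0/1$ matrices. Apply the matrices to the vectors found so far, and keep a result only if it increases the span. Each kept vector arises from at most $\Delta$ matrix applications, so its entries are at most $\Delta^\Delta$. Exact Gaussian elimination therefore takes polynomial time.

Step 2 only compares coordinates of basis vectors. Only $0/1$ vectors are passed to the next round, so the whole algorithm runs in polynomial time.

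**Soundness.** By (6) and induction, $A_\tau\subseteq V_\tau$ and $W_\sigma\subseteq V_\sigma$ throughout. Hence indistinguishable inputs are accepted.

**Completeness.** Consider the final spaces, and let $F\in\mathcal F$. We show by induction on pieces $U$ that, for every labelling of $N(U)$ from $\{1,\dots,w\}$, the vector $\mathbf h(F_U)$ lies in the space $W_\sigma$ of its type.

Let $\mathcal I$ be the set of maximal idempotent proper subpieces of $U$. Concatenate the path decompositions that Proposition 8 gives for the children of $U$, and add $\operatorname{bag}(U)$ to every bag. If there are no children, use this bag alone. We obtain a path decomposition of $F_U$ with the members of $\mathcal I$ contracted.

In every bag, replace each contracted piece $B\in\mathcal I$ by $N(B)$. The bags containing a given vertex remain consecutive, because its original interval meets the interval of each adjacent contracted piece. The result is a path decomposition of $F_U-\bigcup\mathcal I$ with bags of size at most $w$. Every bag contains $N(U)$, and each $N(B)$ with $B\in\mathcal I$ lies in some bag.

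Sweep along this decomposition, keeping the prescribed labels on $N(U)$. This builds $F_U$ from the empty graph by adding labelled vertices and edges, forgetting labels, and gluing suitably labelled graphs $F_B$ with $B\in\mathcal I$.

Each such $F_B$ has an idempotent type $\tau$. By induction and termination, $\mathbf h(F_B)\in W_\tau\subseteq A_\tau$. By linearity, the spaces $W_\sigma$ are closed under gluing with $\mathbf h(F_B)$. They are therefore closed under every operation of the sweep, which completes the induction.

Performing the sweeps for the components of $F$ one after another shows that $\mathbf h(F)\in W_\sigma$, where $\sigma$ is the accepting type of $F$. If the algorithm accepts, it follows that $\hom(F,G)=\hom(F,H)$. ∎
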